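\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}[thm]{Note}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\bth}{{\boldsymbol{\theta}}}
\DeclareMathOperator*{\essinf}{ess\,inf}
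\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Game contingent claims in general semimartingale markets]{Nash equilibria for game contingent claims in general semimartingale markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stopping game between the holder and the writer of a game contingent claim who both hedge in an incomplete market and maximize expected exponential utility. Kentia and K\"uhn constructed a Nash equilibrium for a continuous filtration and for bounded, ordered payoff processes whose jumps have a prescribed sign. We prove existence for an arbitrary filtration, an arbitrary semimartingale price process, and payoff processes that are merely of class~(D) under the martingale measures of finite entropy. The payoffs need not be ordered, and their jumps are restricted only at predictable times, by a semicontinuity condition in terms of indifference values. Without this restriction there are $\eps$-equilibria. For bounded ordered payoffs, our conditions are necessary and sufficient for the existence of equilibria to be stable under semicontinuous perturbations of the contract.
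\end{abstract}
\maketitle

\section{Introduction}
Kifer~\cite{Kifer} introduced the \emph{game contingent claim (GCC)}, an option that either party may terminate before its maturity~$T$. It is described by two processes $X$ and $Y$. When the buyer exercises at the stopping time $\tau$ and the seller cancels at the stopping time $\sigma$, the seller owes the amount
\begin{equation}\label{eq:R}
R(\tau,\sigma):=X_\tau\one_{\{\tau\le\sigma\}}+Y_\sigma\one_{\{\sigma<\tau\}}.
\end{equation}
In a complete market this leads to a zero-sum Dynkin game under the martingale measure. For incomplete markets, K\"uhn~\cite{Kuehn} let both parties trade in the underlying assets and maximize expected utility. The resulting game is not zero-sum. He found Nash equilibria for exponential utilities and discrete stopping dates, and showed that there may be none for other utility functions.

For continuous time stopping games under linear expectations, equilibria were constructed by Hamad\`ene and Zhang~\cite{HZ}, by iterating best responses. Laraki and Solan~\cite{LS} obtained $\eps$-equilibria for right-continuous payoffs in arbitrary order; for unordered zero-sum games see also Guo~\cite{Guo}. These results do not allow for hedging, which makes the evaluation of payoffs nonlinear. Under nonlinear evaluations, equilibria are known in discrete time (Grigorova and Quenez~\cite{GQ}) and for stopping along a given increasing sequence of stopping times (Grigorova, Quenez and Yuan~\cite{GQY}).

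The game with both hedging and stopping in continuous time was solved by Kentia and K\"uhn \cite[Theorem~2.3]{KK}. As far as we know, theirs is still the most general existence theorem for this game. It assumes that
\begin{itemize}
\item[(a)] all local martingales of the filtration are continuous, so that asset prices cannot jump;
\item[(b)] $X$ and $Y$ are bounded and c\`adl\`ag, and the endowments of the players are bounded;
\item[(c)] $X\le Y$;
\item[(d)] $X$ never jumps downwards and $Y$ never jumps upwards.
\end{itemize}
This excludes L\'evy models and default times that come as a surprise. It also excludes the game call option and the Brownian examples discussed in \cite{KK}.

In the present article we remove (a) and (c). The price process may be any semimartingale, not necessarily locally bounded. We replace (b) by semicontinuity from the right and uniform integrability under the martingale measures. No exponential moments are needed, and expected utilities may equal $-\infty$ away from the equilibrium. Under these assumptions there are $\eps$-equilibria in stopping times. An exact equilibrium exists under a weak form of (d): just before a predictable time, a player's own stopping payoff must not exceed her indifference value of stopping at that time. The equilibrium we construct ends the contract no later than any other equilibrium with finite utilities (Theorem~\ref{thm:main}). For bounded ordered payoffs we also prove a converse. If one of our semicontinuity conditions fails, then a perturbation of the contract that itself satisfies all of them destroys every equilibrium (Theorem~\ref{thm:converse}).

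The proof in \cite{KK} passes to the limit in the iteration of \cite{HZ}, using continuity properties of the indifference value that come from $BMO$ estimates for continuous martingales. We use neither the iteration nor these estimates. Instead, we determine for each player the earliest time at which the opponent has a threat that makes stopping optimal, and we end the game at the first of these two times. Punishment strategies of this kind were used for $\eps$-equilibria under linear expectations in \cite{LS}, building on Lepeltier and Maingueneau~\cite{LM}. There are two main new steps. The first glues infinitely many hedging strategies into an admissible one, and takes the place of dominated convergence (Proposition~\ref{pro:glue}). The second shows that an \emph{exact} threat exists at the earliest time, although the punishing player need not have an optimal strategy in the associated zero-sum game (Lemma~\ref{lem:closure}).

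Section~\ref{sec:main} contains the model and the main results. In Section~\ref{sec:indiff} we collect properties of the indifference value of unbounded claims and solve the optimal stopping problem of a single agent. Section~\ref{sec:ex} gives examples. The main results are proved in Section~\ref{sec:proof}, and the auxiliary results in Section~\ref{sec:app}.

\section{Problem formulation and main results}\label{sec:main}
Let $T\in(0,\infty)$, and let $(\Omega,\F_T,(\F_t)_{t\in[0,T]},P)$ satisfy the usual conditions. We write $\T_\theta$ for the set of stopping times with values in $[\theta,T]$, and $E_\theta$, $E^Q_\theta$ for conditional expectations given $\F_\theta$ under $P$ and $Q$. Relations between random variables hold almost surely.

The discounted prices of the risky assets form a $d$-dimensional semimartingale $S$. Let $\mathcal M^e_f$ be the set of equivalent $\sigma$-martingale measures for $S$ with finite relative entropy with respect to $P$. We assume $\mathcal M^e_f\neq\emptyset$ and fix a nonempty subset $\cQ\subset\mathcal M^e_f$. The admissible strategies and their gains processes are
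\begin{equation}\label{eq:Theta}
\Theta:=\Big\{\vartheta\in L(S)\ \Big|\ \textstyle\int_0^\cdot\vartheta\,dS\text{ is a $Q$-martingale for all }Q\in\cQ\Big\},\qquad \cG:=\Big\{\int_0^\cdot\vartheta\,dS\ \Big|\ \vartheta\in\Theta\Big\}.
\end{equation}
For locally bounded $S$ and $\cQ=\mathcal M^e_f$, this is the market of \cite{MS,KK}. Let $\cL:=\bigcap_{Q\in\cQ}L^1(Q)$. Let $\cD$ be the space of real-valued optional processes $L$ of class~(D) under every $Q\in\cQ$, which means that $\{L_\tau\mid\tau\in\T_0\}$ is uniformly integrable under every $Q\in\cQ$.

An agent with risk aversion $\alpha\in(0,\infty)$ and endowment $C$ who holds the claim $H\in\cL$ attains the utility
\[
U(H):=\sup_{G\in\cG}E\big[-e^{-\alpha(C+H+G_T)}\big]\in[-\infty,0].
\]
The seller $A$ and the buyer $B$ have parameters $(\alpha_A,C_A)$ and $(\alpha_B,C_B)$, and superscripts indicate the agent. Throughout, we assume that
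\begin{equation}\label{eq:endow}
C_A,C_B\in\cL,\qquad U^A(0)>-\infty,\qquad U^B(0)>-\infty.
\end{equation}
This holds for bounded endowments and does not involve the contract. For $X,Y\in\cD$ and $R$ from \eqref{eq:R}, the payoffs of the game are
\[
u_A(\tau,\sigma):=U^A(-R(\tau,\sigma)),\qquad u_B(\tau,\sigma):=U^B(R(\tau,\sigma)).
\]

\begin{definition}
Let $\eps\ge0$. A pair $(\tau^*,\sigma^*)\in\T_0^2$ is an \emph{$\eps$-Nash equilibrium point ($\eps$-NEP)} if
\[
u_A(\tau^*,\sigma)\le e^{-\alpha_A\eps}u_A(\tau^*,\sigma^*)\quad\text{and}\quad u_B(\tau,\sigma^*)\le e^{-\alpha_B\eps}u_B(\tau^*,\sigma^*)\quad\text{for all }\tau,\sigma\in\T_0.
\]
For $\eps=0$ we call it a \emph{NEP}.
\end{definition}
Since $U(H+\eps)=e^{-\alpha\eps}U(H)$, this says that no deviation is worth more than $\eps$ in cash. If $X_0$ and $Y_0$ are bounded, both utilities are finite at every $\eps$-NEP, because each player could stop at time~$0$.

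To state our conditions, we need indifference values at stopping times and also just before predictable times. Let $\bth=(\theta_n)_{n\ge1}$ be a nondecreasing sequence in $\T_0$. Put $\F_\bth:=\bigvee_n\F_{\theta_n}$, $E_\bth:=E[\,\cdot\,|\F_\bth]$, and $G_\bth:=\lim_nG_{\theta_n}$ for a c\`adl\`ag process $G$. Stopping times are identified with constant sequences. The \emph{indifference value} of $H\in\cL$ at $\bth$ is
\begin{equation}\label{eq:pi}
\pi_\bth(H):=-\frac1\alpha\log\frac{W_\bth(H)}{W_\bth(0)},\qquad\text{where}\quad W_\bth(H):=\essinf_{G\in\cG}E_\bth\big[e^{-\alpha(C+H+G_T-G_\bth)}\big].
\end{equation}
It is well defined with values in $[-\infty,\infty)$, see \eqref{eq:D} below.

\begin{definition}
A process $L\in\cD$ is \emph{right upper semicontinuous (r.u.s.c.)} if $\limsup_{t\downarrow\theta}L_t\le L_\theta$ on $\{\theta<T\}$ for every $\theta\in\T_0$. It is \emph{$\pi$-left upper semicontinuous ($\pi$-l.u.s.c.)} if
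\begin{equation}\label{eq:lusc}
\limsup_{n\to\infty}L_{\theta_n}\le\pi_\bth(L_\theta)\quad\text{for every sequence $\bth=(\theta_n)$ in $\T_0$ with $\theta_n\uparrow\theta$.}
\end{equation}
\end{definition}
If $\bth$ announces the predictable time $\theta$ and $L$ is c\`adl\`ag, then \eqref{eq:lusc} says that the jump $\Delta L_\theta$ has a nonnegative indifference value given $\F_{\theta-}$.

If the seller cancels at time $t$, the buyer can still exercise at the same moment. The effective cost of cancelling is therefore
\[
\widehat Y_t:=X_t\vee Y_t\quad\text{for }t<T,\qquad\widehat Y_T:=X_T.
\]
We can now state the main theorem. It is proved, like the two results after it, in Section~\ref{sec:proof}.

\begin{thm}\label{thm:main}
Let $X,Y\in\cD$, and let $X$ and $-Y$ be r.u.s.c.
\begin{itemize}
\item[(i)] For every $\eps>0$, the game has an $\eps$-NEP.
\item[(ii)] If $X$ is $\pi^B$-l.u.s.c.\ and $-\widehat Y$ is $\pi^A$-l.u.s.c., the game has a NEP $(\tau^*,\sigma^*)$. It can be chosen such that $\tau^*\wedge\sigma^*\le\tau\wedge\sigma$ for every NEP $(\tau,\sigma)$ at which both utilities are finite.
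\end{itemize}
\end{thm}

The following special case does not involve indifference values. It contains \cite[Theorem~2.3]{KK}.

\begin{cor}\label{cor:main}
Let $X,Y\in\cD$ be c\`adl\`ag. Then there is an $\eps$-NEP for every $\eps>0$. If
\[
\Delta X_\theta\ge0\quad\text{and}\quad\Delta(X\vee Y)_\theta\le0\quad\text{for every predictable }\theta\in\T_0,
\]
then there is a NEP. This is the case, in particular, if $X$ and $Y$ are quasi-left-continuous.
\end{cor}

An individual game can have a NEP although the payoffs are irregular, for instance at times that are never reached. The next theorem shows that our conditions are the exact ones as soon as the contract may be perturbed. The normalization $Y_T=X_T$ is harmless, since $Y_T$ does not enter \eqref{eq:R}.

\begin{thm}\label{thm:converse}
Let $X\le Y$ be bounded optional processes with $X_T=Y_T$. The following are equivalent.
\begin{itemize}
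\item[(i)] $X$ is r.u.s.c.\ and $\pi^B$-l.u.s.c., and $-Y$ is r.u.s.c.\ and $\pi^A$-l.u.s.c.
\item[(ii)] The game with payoff processes $X+\varphi$ and $Y-\psi$ has a NEP whenever $\varphi,\psi$ are bounded optional processes with upper semicontinuous paths and $X+\varphi\le Y-\psi$.
\end{itemize}
\end{thm}

\begin{rem}
Class~(D) cannot be relaxed to boundedness in $L^1(Q)$ in Theorem~\ref{thm:main}(ii), see Example~\ref{ex:bubble}. Regularity from the right cannot be dropped even in part~(i), see Example~\ref{ex:sin}. For the role of exponential utility we refer to \cite[Remarks~2.4 and~2.5]{Kuehn}. As in \cite{HZ,KK}, the solution concept is that of a Nash equilibrium. We do not claim subgame perfection.
\end{rem}

\section{Indifference value}\label{sec:indiff}
In this section we fix one of the two agents. For bounded claims and locally bounded $S$, the dynamic indifference value was studied by Mania and Schweizer~\cite{MS}. The next proposition lists the properties that we need in our setting. Part~3 is modelled on \cite[Proposition~3.2]{KK}, where the filtration is continuous and the claims are bounded.

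\begin{proposition}\label{pro:prop}
Let $H,H'\in\cL$ and $\eta,\theta\in\T_0$, and let $\bth$ be a nondecreasing sequence in $\T_0$.
\begin{enumerate}
\item \emph{(Locality, monotonicity, cash invariance)} If $H\le H'$ on $\Lambda\in\F_\bth$, then $\pi_\bth(H)\le\pi_\bth(H')$ on $\Lambda$. We have $\pi_\bth(0)=0$ and $\pi_\bth(H+\xi)=\pi_\bth(H)+\xi$ for $\F_\bth$-measurable $\xi\in\cL$. Moreover, $\pi_\eta(H)=\pi_\theta(H)$ on $\{\eta=\theta\}$.
\item \emph{(Time consistency)} If $\eta\le\theta$ and $\pi_\theta(H)\le\pi_\theta(H')$, then $\pi_\eta(H)\le\pi_\eta(H')$ and $U(H)\le U(H')$.
\item \emph{(Strict monotonicity)} Let $(H_n)\subset\cL$ be bounded in $L^1(Q)$ for some $Q\in\cQ$, with $\inf_nU(H_n)>-\infty$. If $\eps>0$ and $U(H_n+\eps\one_{\Lambda_n})-U(H_n)\to0$, then $P(\Lambda_n)\to0$. In particular, $H\le H'$ and $U(H)=U(H')>-\infty$ imply $H=H'$.
\item \emph{(Right limits)} Let $\theta_n\downarrow\theta$. Then $\pi_\theta(H)\le\liminf_n\pi_{\theta_n}(H)$, and $\pi_{\theta_n}(H)\to\pi_\theta(H)$ if $U(H)>-\infty$. If $\xi_n\in\cL$ is $\F_{\theta_n}$-measurable and $\xi_n\downarrow0$, then $\pi_\theta(\xi_n)\downarrow0$.
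\item \emph{(Left limits)} If $\bth=(\theta_n)$ and $U(H)>-\infty$, then $W_{\theta_n}(H)\to W_\bth(H)$ and $\pi_{\theta_n}(H)\to\pi_\bth(H)$.
\end{enumerate}
\end{proposition}
By locality, the first conclusion of part~2 holds on a set $\Lambda\in\F_\eta$ as soon as its hypotheses hold on $\Lambda$.

Under our assumptions there is no dominated convergence theorem for $\pi$. Its place is taken by the following optional sampling result for $\pi$-submartingales.

\begin{proposition}\label{pro:glue}
Let $\bth=(\theta_n)$ be a nondecreasing sequence in $\T_0$ and $H\in\cL$. Let $\xi_n$ be $\F_{\theta_n}$-measurable, and let $(\xi_n)$ be uniformly integrable under every $Q\in\cQ$. If
\[
\xi_n\le\pi_{\theta_n}(\xi_{n+1})\ \text{ for all }n\qquad\text{and}\qquad\limsup_{n\to\infty}\xi_n\le\pi_\bth(H),
\]
then $\xi_1\le\pi_{\theta_1}(H)$.
\end{proposition}
Both propositions are proved in Section~\ref{sec:app}. Condition \eqref{eq:lusc} has two stability properties.

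\begin{lemma}\label{lem:stable}
Let $L\in\cD$ be $\pi$-l.u.s.c.\ (for instance, $L=0$).
\begin{itemize}
\item[(i)] If $\varphi\in\cD$ satisfies $\limsup_n\varphi_{\theta_n}\le\varphi_\theta$ whenever $\theta_n\uparrow\theta$, then $L+\varphi$ is $\pi$-l.u.s.c.
\item[(ii)] If $\sigma\in\T_0$ and $\zeta\in\cL$ is $\F_\sigma$-measurable with $\zeta\ge L_\sigma$, then $L'_t:=L_t\one_{\{t<\sigma\}}+\zeta\one_{\{t\ge\sigma\}}$ is $\pi$-l.u.s.c.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta_n\uparrow\theta$. (i) The variable $\xi:=\limsup_n\varphi_{\theta_n}\le\varphi_\theta$ is $\F_\bth$-measurable, and it lies in $\cL$ by Fatou's lemma. Thus $\limsup_n(L+\varphi)_{\theta_n}\le\pi_\bth(L_\theta+\xi)\le\pi_\bth(L_\theta+\varphi_\theta)$.

(ii) Let $\Lambda:=\bigcap_n\{\theta_n<\sigma\}\in\F_\bth$. On $\Lambda$ we have $L'_{\theta_n}=L_{\theta_n}$ and $L'_\theta\ge L_\theta$. On $\Lambda^c$ we have $L'_{\theta_n}=\zeta=L'_\theta$ for large $n$, and $\zeta\one_{\Lambda^c}$ is $\F_\bth$-measurable. In both cases \eqref{eq:lusc} for $L'$ follows from Proposition~\ref{pro:prop}(1).
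\end{proof}

\subsection{Optimal stopping under indifference valuation}
For linear expectations, optimal stopping of semicontinuous payoffs is classical, and so is the idea of stopping just before a predictable time; see El Karoui~\cite{EK}. Among the nonlinear results, Bayraktar, Karatzas and Yao~\cite{BKY} treat convex risk measures in a Brownian filtration, and Grigorova et al.~\cite{GIOQ} treat irregular payoffs under $g$-expectations with Lipschitz generator. For the exponential indifference value, \cite[Theorem~3.5]{KK} provides an optimal stopping time if the filtration is continuous and the payoff is bounded and c\`adl\`ag without negative jumps.

We do not aggregate the value function into a process. For $L\in\cD$ and $\theta\in\T_0$ we work with the random variable
\[
V(\theta):=\esssup_{\tau\in\T_\theta}\pi_\theta(L_\tau).
\]
Part~(i) of the next theorem says that postponing exercise until $V$ is close to $L$ can be done at no loss. This is the form in which we use it for the game.

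\begin{thm}[Optimal stopping]\label{thm:stop}
Let $L\in\cD$.
\begin{itemize}
\item[(i)] Let $\eps>0$, or let $\eps=0$ and $L$ be $\pi$-l.u.s.c. Then for every $\tau\in\T_0$ there is $\tau'\in\T_\tau$ with $L_\tau\le\pi_\tau(L_{\tau'})$ and $V(\tau')\le L_{\tau'}+\eps$.
\item[(ii)] If $L$ is r.u.s.c.\ and $\pi$-l.u.s.c., there is a smallest $\hat\tau\in\T_0$ with $V(\hat\tau)=L_{\hat\tau}$, and it maximizes $U(L_\tau)$ over $\tau\in\T_0$.
\end{itemize}
\end{thm}
The proof is given in Section~\ref{sec:app}.

\section{Examples}\label{sec:ex}
\begin{example}[Unbounded payoffs and jumps]
Let $S\ge0$ be one-dimensional and quasi-left-continuous, for instance an exponential L\'evy process with unbounded jumps. Let $\cQ$ consist of those $Q\in\mathcal M^e_f$ under which $S$ is a martingale, and assume $\cQ\ne\emptyset$. The game call option $X=(S-k)^+$, $Y=X+\delta$ with constants $k,\delta\ge0$ has a NEP by Corollary~\ref{cor:main}. The corollary also covers the Brownian payoffs in \cite[Section~4]{KK}, with $\cQ=\mathcal M^e_f$. Indeed, their running suprema have exponential moments, and so they lie in $\cL$ by (F2) in Section~\ref{sec:app}.
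\end{example}

If stopping is prohibitively expensive for one player, the game reduces to a stopping problem for the other.

\begin{note}\label{note}
Let $X,Y$ be bounded. If $R(\tau,\sigma)\ge R(\tau,T)$ for all $\tau,\sigma$, then a NEP exists if and only if $\tau\mapsto u_B(\tau,T)$ attains its supremum. If $R(\tau,\sigma)\le R(T,\sigma)$ for all $\tau,\sigma$, then a NEP exists if and only if $\sigma\mapsto u_A(T,\sigma)$ attains its supremum.
\end{note}
\begin{proof}
In the first case, a maximizer $\tau^*$ yields the NEP $(\tau^*,T)$. Conversely, at a NEP we have $R(\tau^*,\sigma^*)=R(\tau^*,T)$ by the strict monotonicity of $U^A$. Hence $u_B(\tau,T)\le u_B(\tau,\sigma^*)\le u_B(\tau^*,T)$ for all $\tau$. The second case is symmetric.
\end{proof}

In the remaining examples, $C_A=C_B=0$.

\begin{example}[A predictable jump]
Let $S=1$ and $T=1$. Let $\F_t$ be trivial for $t<1$, and let $\F_1$ be generated by a bounded random variable $\xi$. Put $X_t=t+\xi\one_{\{t=1\}}$, and let $Y$ be a constant that dominates $X$. Stopping at $t<1$ is worth $t$ to the buyer, and stopping at $1$ is worth $1-\alpha_B^{-1}\log E[e^{-\alpha_B\xi}]$. By Note~\ref{note}, a NEP exists if and only if $E[e^{-\alpha_B\xi}]\le1$. This is precisely condition \eqref{eq:lusc} for $X$. So the jump may be negative with positive probability, but a nonnegative mean is not enough.
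\end{example}

\begin{example}[No regularity from the right]\label{ex:sin}
In a deterministic model with $S=1$, let $X_t=Y_t=\sin(1/t)$ for $t>0$, $X_0=-1$ and $Y_0=1$. Against any $\sigma$ the buyer can obtain $R=1$, and against any $\tau$ the seller can obtain $R=-1$. Hence there is no $\eps$-NEP for $\eps<1$.
\end{example}

\begin{example}[No uniform integrability]\label{ex:bubble}
We use a known effect of price bubbles on American options, cf.\ Cox and Hobson~\cite{CH}. Let $S$ be the reciprocal of a three-dimensional Bessel process started at~$1$, in its own filtration, and let $\cQ=\{P\}$. Every $H\in L^1(P)$ is replicable, so $U(H)=-\exp(-\alpha E[H])$ by Jensen's inequality. The processes $X_t=S_t+t$ and $Y=X+2T$ are continuous and bounded in $L^1(P)$ over all stopping times. Since $S$ is a supermartingale, $E[R(\tau,\sigma)]\ge E[X_\tau]$. As in Note~\ref{note}, a NEP would yield a maximizer of $E[X_\tau]$. But $E[S_T]<1$, so that $E[X_\tau]<1+T$ for all $\tau$, while $1+T$ is approached along a localizing sequence for $S$. Thus there is no NEP.
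\end{example}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:converse}}\label{sec:proof}
We often use that $\tau'\one_\Lambda+\tau\one_{\Lambda^c}$ is a stopping time if $\eta,\tau,\tau'\in\T_0$, $\Lambda\in\F_\eta$ and $\tau\wedge\tau'\ge\eta$ on $\Lambda$.

We first consider one player, with valuation $\pi$. She receives $L$ if she stops strictly first, and $F$ otherwise, where
\begin{equation}\label{eq:LF}
L,F\in\cD,\qquad L\le F,\qquad L_T=F_T,\qquad L\text{ and }-F\text{ are r.u.s.c.}
\end{equation}
If she chooses $\tau$ and her opponent chooses $\sigma$, her payoff, her best response value at $\theta$, and the lowest level to which she can be held are
\begin{gather*}
K(\tau,\sigma):=L_\tau\one_{\{\tau<\sigma\}}+F_\sigma\one_{\{\sigma\le\tau\}},\\
V(\theta,\sigma):=\esssup_{\tau\in\T_\theta}\pi_\theta(K(\tau,\sigma)),\qquad v(\theta):=\essinf_{\sigma\in\T_\theta}V(\theta,\sigma).
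\end{gather*}
Note that $V(\theta,\sigma)=F_\theta$ on $\{\sigma=\theta\}$ and $L_\theta\le v(\theta)\le F_\theta$. By locality of $\pi$, we have $V(\theta,\sigma)=V(\theta',\sigma')$ on any set $\Lambda\in\F_\theta$ on which $\theta=\theta'$ and $\sigma=\sigma'$. Also, $V(\theta,\sigma)$ is finite (see the proof of Theorem~\ref{thm:stop}). Pasting stopping times along a countable $\F_\theta$-partition therefore shows that the essential supremum and the essential infimum above are attained up to any $\delta>0$.

The following two lemmas are proved in Section~\ref{sec:app}. The first allows us to modify a threat from some time onwards. The second produces a threat at the limit of a decreasing sequence of times.

\begin{lemma}\label{lem:compare}
Let $\theta\le\eta$ and $\sigma,\sigma'$ be stopping times, $\Lambda\in\F_\eta$ and $c\in[0,\infty)$. Suppose that $\sigma=\sigma'$ on $\Lambda^c$, and that $\sigma\wedge\sigma'\ge\eta$ and $V(\eta,\sigma')\le V(\eta,\sigma)+c$ on $\Lambda$. Then $V(\theta,\sigma')\le V(\theta,\sigma)+c$.
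\end{lemma}

\begin{lemma}\label{lem:closure}
Assume \eqref{eq:LF}. Let $\theta_n\downarrow\theta$ and $\sigma_n\in\T_{\theta_n}$. Let $\eps,\delta_n\ge0$ be constants with $c:=\eps+\sum_n\delta_n<\infty$ and
\[
v(\theta_n)\le L_{\theta_n}+\eps,\qquad V(\theta_n,\sigma_n)\le v(\theta_n)+\delta_n\qquad\text{for all }n.
\]
Then there is $\sigma\in\T_\theta$ with $V(\theta,\sigma)\le L_\theta+c$.
\end{lemma}

The times at which the player can be forced to stop, exactly or up to $\eps>0$, form the sets
\[
\cS_0:=\{\theta\in\T_0\mid V(\theta,\sigma)=L_\theta\text{ for some }\sigma\in\T_\theta\},\qquad\cS_\eps:=\{\theta\in\T_0\mid v(\theta)\le L_\theta+\eps\}.
\]
Each of them contains $T$ and, by locality, is closed under pairwise minima. Each is also closed under decreasing limits. This follows from Lemma~\ref{lem:closure}, with $\delta_n=0$ if $\eps=0$ and with $\sum_n\delta_n$ arbitrarily small if $\eps>0$. Hence, for every $\eps\ge0$, the set $\cS_\eps$ has a smallest element $\theta_\eps$, and
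\begin{equation}\label{eq:threat}
V(\theta_\eps,\sigma)\le L_{\theta_\eps}+2\eps\quad\text{for some }\sigma\in\T_{\theta_\eps}.
\end{equation}
Moreover, for all $\theta,\sigma\in\T_0$,
\begin{equation}\label{eq:minimal}
\theta_\eps\le\theta\quad\text{on }\{\theta\le\sigma,\ V(\theta,\sigma)\le L_\theta+\eps\}.
\end{equation}
Indeed, this event is in $\F_\theta$, and after replacing $\theta$ and $\sigma$ by $T$ on its complement we have $\theta\in\cS_\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps>0$ in case (i) and $\eps=0$ in case (ii). We construct a $2\eps$-NEP.

\emph{Step 1: Reduction to ordered payoffs.} Let $\rho:=\inf\{t\mid X_t\ge Y_t\}\wedge T$. Since $X-Y$ is r.u.s.c., we have $X_\rho\ge Y_\rho$ on $\{\rho<T\}$. Hence $\widehat Y_\rho=X_\rho$. Put $\wt X_t:=X_{t\wedge\rho}$ and $\wt Y_t:=\widehat Y_{t\wedge\rho}$, and let $\wt R$ be the corresponding payoff \eqref{eq:R}. Before $\rho$ we have $\wt X=X<Y=\wt Y$, and from $\rho$ on both processes equal $X_\rho$. It follows that
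\begin{equation}\label{eq:reduce}
R(\tau,\sigma\wedge\rho)\le R(\tau\wedge\rho,\sigma\wedge\rho)=\wt R(\tau,\sigma)=R(\tau\wedge\rho,\sigma)\quad\text{for all }\tau,\sigma.
\end{equation}
So if $(\tau^\circ,\sigma^\circ)$ is a $2\eps$-NEP for $\wt R$, then $(\tau^*,\sigma^*):=(\tau^\circ\wedge\rho,\sigma^\circ\wedge\rho)$ is a $2\eps$-NEP for $R$.

Condition \eqref{eq:LF} holds for the buyer with $(L,F)=(\wt X,\wt Y)$ and for the seller with $(L,F)=(-\wt Y,-\wt X)$. We mark the associated objects by $B$ and $A$. Then
\[
K^B(\tau,\sigma)\ge\wt R(\tau,\sigma),\qquad K^A(\sigma,\tau)=-\wt R(\tau,\sigma).
\]
In case (ii), two applications of Lemma~\ref{lem:stable}(ii) show that $t\mapsto K^B(t,\sigma)$ is $\pi^B$-l.u.s.c.\ and $t\mapsto K^A(t,\tau)$ is $\pi^A$-l.u.s.c., for all $\sigma$ and $\tau$.

\emph{Step 2: The candidate.} By \eqref{eq:threat} there are stopping times $\bar\sigma\ge\theta^B_\eps$ and $\bar\tau\ge\theta^A_\eps$ with
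\[
V^B(\theta^B_\eps,\bar\sigma)\le\wt X_{\theta^B_\eps}+2\eps,\qquad V^A(\theta^A_\eps,\bar\tau)\le-\wt Y_{\theta^A_\eps}+2\eps.
\]
Let $\mu:=\theta^A_\eps\wedge\theta^B_\eps$ and $\Lambda:=\{\theta^B_\eps\le\theta^A_\eps\}\in\F_\mu$. Define
\[
(\tau^\circ,\sigma^\circ):=(\mu,\bar\sigma)\ \text{ on }\Lambda,\qquad(\tau^\circ,\sigma^\circ):=(\bar\tau,\mu)\ \text{ on }\Lambda^c.
\]
The payoff $R^\circ:=\wt R(\tau^\circ,\sigma^\circ)$ is $\F_\mu$-measurable. We claim that
\begin{equation}\label{eq:atmu}
V^B(\mu,\sigma^\circ)\le R^\circ+2\eps,\qquad V^A(\mu,\tau^\circ)\le-R^\circ+2\eps.
\end{equation}
On $\Lambda$ this holds because $R^\circ=\wt X_\mu$ and $V^A(\mu,\tau^\circ)=-\wt X_\mu$. On $\Lambda^c$ the second inequality holds because $R^\circ\le\wt Y_\mu$. For the first one, note that $V^B(\mu,\sigma^\circ)=\wt Y_\mu$ on $\Lambda^c$. This equals $R^\circ$ if $\bar\tau>\mu$. If $\bar\tau=\mu$, then $-R^\circ=-\wt X_\mu=V^A(\mu,\bar\tau)\le-\wt Y_\mu+2\eps$. This proves \eqref{eq:atmu}.

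\emph{Step 3: Deviations.} Let $\tau\in\T_0$. Theorem~\ref{thm:stop}(i), applied to $K^B(\cdot,\sigma^\circ)$, and time consistency give $\tau'\in\T_\tau$ with
\[
U^B(K^B(\tau,\sigma^\circ))\le U^B(K^B(\tau',\sigma^\circ)),\qquad V^B(\tau',\sigma^\circ)\le K^B(\tau',\sigma^\circ)+\eps.
\]
On $\{\tau'<\mu\}$ we have $\tau'<\sigma^\circ$ and $K^B(\tau',\sigma^\circ)=\wt X_{\tau'}$, so that $\mu\le\theta^B_\eps\le\tau'$ there by \eqref{eq:minimal}. Hence $\tau'\ge\mu$ almost surely. Now \eqref{eq:atmu} gives $\pi^B_\mu(K^B(\tau',\sigma^\circ))\le R^\circ+2\eps$. By time consistency,
\[
U^B(\wt R(\tau,\sigma^\circ))\le U^B(K^B(\tau',\sigma^\circ))\le U^B(R^\circ+2\eps).
\]
The same argument for $K^A(\cdot,\tau^\circ)$ shows that $U^A(-\wt R(\tau^\circ,\sigma))\le U^A(-R^\circ+2\eps)$ for all $\sigma$. Thus $(\tau^\circ,\sigma^\circ)$ is a $2\eps$-NEP for $\wt R$.

\emph{Step 4: Minimality in case (ii).} We have $\tau^*\wedge\sigma^*=\mu\wedge\rho$. Let $(\tau,\sigma)$ be a NEP with finite utilities and $\nu:=\tau\wedge\sigma$. We must show that $\mu\le\nu$ on $\{\nu<\rho\}$. For all $\tau',\sigma'\in\T_\nu$,
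\begin{equation}\label{eq:cond}
\pi^B_\nu(R(\tau',\sigma))\le R(\tau,\sigma),\qquad\pi^A_\nu(-R(\tau,\sigma'))\le-R(\tau,\sigma).
\end{equation}
Otherwise a player could deviate on an $\F_\nu$-set of positive probability on which the inequality fails by a fixed amount, and she would gain by Proposition~\ref{pro:prop}(2) and~(3). The choice $\tau'=T$ shows that $\{\tau=\sigma<\rho\}$ is a null set.

By \eqref{eq:reduce}, $K^A(\sigma',\tau)\le-R(\tau,\sigma'\wedge\rho)$. So \eqref{eq:cond} and locality give $V^A(\nu,\tau)\le-\wt Y_\nu$ on $\{\sigma<\tau\wedge\rho\}$. Similarly, $K^B(\tau',\sigma)=R(\tau''\wedge\rho,\sigma)$, where $\tau''$ equals $\tau'$ on $\{\tau'<\sigma\}$ and $T$ elsewhere. So $V^B(\nu,\sigma)\le\wt X_\nu$ on $\{\tau<\sigma\wedge\rho\}$. On both sets, \eqref{eq:minimal} yields $\mu\le\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
C\`adl\`ag processes are r.u.s.c. Let $\theta_n\uparrow\theta$. The time that equals $\theta$ on $\bigcap_n\{\theta_n<\theta\}$ and $T$ elsewhere is predictable. So the jump conditions give $\lim_nX_{\theta_n}\le X_\theta$ and $\lim_n\widehat Y_{\theta_n}\ge\widehat Y_\theta$. Apply Lemma~\ref{lem:stable}(i) with $L=0$, and then Theorem~\ref{thm:main}.
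\end{proof}

For Theorem~\ref{thm:converse} we need a converse of Theorem~\ref{thm:stop}(ii), which is also proved in Section~\ref{sec:app}.

\begin{lemma}\label{lem:perturb}
Let $L$ be a bounded optional process that is not r.u.s.c.\ or not $\pi$-l.u.s.c. Then there is a bounded optional process $\varphi\le0$ with upper semicontinuous paths such that $\tau\mapsto U(L_\tau+\varphi_\tau)$ does not attain its supremum over $\T_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(i)$\Rightarrow$(ii). The processes $X+\varphi$ and $-Y+\psi$ are r.u.s.c. By Lemma~\ref{lem:stable}(i) they are $\pi^B$-l.u.s.c.\ and $\pi^A$-l.u.s.c., respectively. By Lemma~\ref{lem:stable}(ii) with $\sigma=T$, the second one remains so when its terminal value is raised to $-(X_T+\varphi_T)$. Hence Theorem~\ref{thm:main}(ii) applies.

(ii)$\Rightarrow$(i). Suppose that (i) fails for $X$. Take $\varphi$ from Lemma~\ref{lem:perturb} for $L=X$ and the buyer, and let $\psi:=-\kappa$ for a large constant $\kappa$. By the first part of Note~\ref{note}, the perturbed game has no NEP. Suppose that (i) fails for $-Y$. Take $\psi\le0$ from Lemma~\ref{lem:perturb} for $L=-Y$ and the seller, and let $\varphi:=-\kappa$ on $[0,T)$ and $\varphi_T:=-\psi_T$. For large $\kappa$, the perturbed game satisfies $R(\tau,\sigma)\le R(T,\sigma)=Y_\sigma-\psi_\sigma$. By the second part of Note~\ref{note}, it has no NEP.
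\end{proof}

\section{Appendix}\label{sec:app}
Here we prove Propositions~\ref{pro:prop} and~\ref{pro:glue}, Theorem~\ref{thm:stop}, and Lemmas~\ref{lem:compare}--\ref{lem:perturb}. Since $\cG$ is a linear space, we may rescale all payments and assume $\alpha=1$. By \eqref{eq:endow} we can fix $G^0\in\cG$ with $E[e^{-C-G^0_T}]<\infty$. The letter $Q$ denotes an arbitrary element of $\cQ$, and $Z$ its density process. We begin with three standard facts.

\smallskip
\textbf{(F1)} \emph{Let $\cK:=\{G_T\mid G\in\cG\}$. If $g_n\in\cK$ and $g_n\to g$ in $L^1(Q)$ for every $Q\in\cQ$, then $g\in\cK$.}

Indeed, martingales whose terminal values converge in $L^1$ converge in the semimartingale topology of \'Emery~\cite{Emery}, by Burkholder's weak type inequality. By M\'emin \cite[Theorem~V.4]{Memin}, the space of all stochastic integrals with respect to $S$ is closed in this topology. The limit is thus a stochastic integral, and it equals $E^Q_t[g]$ at time $t$ for every $Q\in\cQ$.

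\smallskip
\textbf{(F2)} \emph{If a family of random variables $M\ge0$ is bounded in $L^1(P)$, then the variables $\log^+M$ are uniformly $Q$-integrable.}

This follows from the inequality $yz\le\lambda e^y+z\log(z/\lambda)$. For all $\lambda>0$ and all events $\Lambda$, it gives $E^Q[\one_\Lambda\log^+M]\le\lambda(1+E[M])+E^Q[\one_\Lambda|\log(Z_T/\lambda)|]$.

For a $\sigma$-field $\mathcal A$ put $Z_{\mathcal A}:=E[Z_T|\mathcal A]$. By (F2) and $E^Q[1/Z_{\mathcal A}]=1$, the variables $\log Z_{\mathcal A}$ are uniformly $Q$-integrable. Bayes' formula and Jensen's inequality give the third fact.

\smallskip
\textbf{(F3)} \emph{Let $\mathcal A\subset\mathcal B$ be $\sigma$-fields, and let $M\in(0,\infty]$ be $\mathcal B$-measurable with $\log^-M\in L^1(Q)$. Then}
\[
\log Z_{\mathcal A}-\log E[M|\mathcal A]\le E^Q[\log Z_{\mathcal B}-\log M\,|\,\mathcal A].
\]

Put $D_\bth(H):=\log Z_\bth-\log W_\bth(H)$. We apply (F3) first to $M=e^{-C-H-(G_T-G_\bth)}$ and then to $M=e^{-(G_\bth-G_\eta)}W_\bth(H)$, for $G\in\cG$. Since $G$ is a $Q$-martingale, we obtain
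\begin{equation}\label{eq:D}
D_\bth(H)\le E^Q_\bth[C+H+\log Z_T],\qquad D_\eta(H)\le E^Q_\eta[D_\bth(H)]
\end{equation}
for $H\in\cL$ and every stopping time $\eta$ with $\eta\le\theta_n$ for some $n$. In particular $W_\bth(H)>0$. Also $W_\bth(0)\le e^{G^0_\bth}E_\bth[e^{-C-G^0_T}]<\infty$, so \eqref{eq:pi} is well defined. Together with (F2), these two bounds show that
\begin{equation}\label{eq:UI}
\{\log W_\theta(0)\mid\theta\in\T_0\}\text{ is uniformly $Q$-integrable.}
\end{equation}

\begin{lemma}\label{lem:paste}
Let $H\in\cL$, $G\in\cG$, $\delta>0$, and let $\Lambda\in\F_\bth$ satisfy $E[\one_\Lambda e^{-G_\bth}W_\bth(H)]<\infty$. Then there is $G'\in\cG$ with $G'=G$ on every $[0,\theta_n]$ and
\[
E_\bth\big[e^{-C-H-G'_T}\big]\le e^{\delta-G_\bth}W_\bth(H)\quad\text{on }\Lambda.
\]
\end{lemma}
\begin{proof}
Let $N\in\cG$. By (F1), $\cK$ contains $N_\bth=\lim_nN_{\theta_n}$. For $\Gamma\in\bigcup_m\F_{\theta_m}$ it also contains $\one_\Gamma(N_T-N_\bth)=\lim_n\one_\Gamma(N_T-N_{\theta_n})$. By (F1) and the monotone class theorem, the latter holds for all $\Gamma\in\F_\bth$.

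An essential infimum is the infimum of a countable subfamily. So there are an $\F_\bth$-partition $(\Lambda_k)$ of $\Lambda$ and $N^k\in\cG$ such that
\[
g:=G_\bth+\sum_k\one_{\Lambda_k}(N^k_T-N^k_\bth)
\]
satisfies the asserted inequality in place of $G'_T$. Then $E[\one_\Lambda e^{-C-H-g}]<\infty$, and (F2) gives $(g-G_\bth)^-\in L^1(Q)$. The summands have disjoint supports and $Q$-mean zero. Their $L^1(Q)$-norms therefore add up to $2E^Q[(g-G_\bth)^-]<\infty$. By (F1), $g=G'_T$ for some $G'\in\cG$. Since $E^Q_\bth[g]=G_\bth$, we have $G'=G$ on every $[0,\theta_n]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:prop}]
Part 1 is immediate from \eqref{eq:pi}.

\emph{Part 2.} We have $W_\theta(H')\le W_\theta(H)$. Let $G\in\cG$ with $G_\eta=0$; such $G$ suffice to compute $W_\eta$. For $k\in\mathbb N$ let $\Lambda:=\{E_\eta[e^{-C-H-G_T}]\le k\}$. Since $e^{-G_\theta}W_\theta(H')\le E_\theta[e^{-C-H-G_T}]$, Lemma~\ref{lem:paste} applies to $H'$ at $\theta$. It yields $W_\eta(H')\le e^\delta E_\eta[e^{-C-H-G_T}]$ on $\Lambda$. As $k$, $\delta$ and $G$ are arbitrary, $W_\eta(H')\le W_\eta(H)$. For the claim on $U$, argue in the same way with $\Lambda=\Omega$ and any $G\in\cG$ with $E[e^{-C-H-G_T}]<\infty$.

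\emph{Part 3.} Choose $G^n\in\cG$ such that $f_n:=C+H_n+G^n_T$ satisfies $E[e^{-f_n}]\le-U(H_n)+1/n$. By (F2), $(f_n^-)$ is bounded in $L^1(Q)$. Since $E^Q[f_n]=E^Q[C+H_n]$ is bounded, $(f_n)$ is bounded in $L^1(Q)$, and hence in $P$-probability. Moreover,
\[
(1-e^{-\eps})E[\one_{\Lambda_n}e^{-f_n}]\le U(H_n+\eps\one_{\Lambda_n})-U(H_n)+1/n\to0.
\]
Now use $P(\Lambda_n)\le P(f_n>k)+e^kE[\one_{\Lambda_n}e^{-f_n}]$, and let $n\to\infty$ and then $k\to\infty$. For the last claim take $H_n=H$ and $\Lambda_n=\{H'\ge H+\eps\}$.

\emph{Part 4.} Let $G\in\cG$. Backward martingale convergence, applied on the sets $\{E_\theta[e^{-C-H-G_T}]\le k\}$, gives $\limsup_nW_{\theta_n}(H)\le E_\theta[e^{-C-H-(G_T-G_\theta)}]$. Hence
\[
\limsup_nW_{\theta_n}(H)\le W_\theta(H).
\]
If $U(H)>-\infty$, choose $G$ with $E[e^{-C-H-G_T}]<\infty$. The variables $M_n:=e^{-G_{\theta_n}}W_{\theta_n}(H)$ are integrable, and Lemma~\ref{lem:paste} gives $e^{-G_\eta}W_\eta(H)\le E_\eta[M_n]$ for $\eta\le\theta_n$. So $(M_n)$ is a nonnegative backward submartingale. It converges almost surely and in $L^1(P)$, and its $\F_\theta$-measurable limit is at least $e^{-G_\theta}W_\theta(H)$. Thus $W_{\theta_n}(H)\to W_\theta(H)$. Since this applies to $H=0$, the first two claims follow. Finally, by \eqref{eq:D},
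\[
0\le\pi_\theta(\xi_n)=D_\theta(\xi_n)-D_\theta(0)\le E^Q_\theta[\xi_n+D_{\theta_n}(0)-D_\theta(0)].
\]
The right-hand side tends to $0$ in $L^1(Q)$ by \eqref{eq:UI}, and $\pi_\theta(\xi_n)$ is nonincreasing in $n$.

\emph{Part 5.} Take $G$ with $E[e^{-C-H-G_T}]<\infty$, and take $G'$ from Lemma~\ref{lem:paste} with $\Lambda=\Omega$. By martingale convergence,
\[
\limsup_nW_{\theta_n}(H)\le\lim_ne^{G_{\theta_n}}E_{\theta_n}[e^{-C-H-G'_T}]\le e^\delta W_\bth(H).
\]
Conversely, \eqref{eq:D} gives $D_{\theta_n}(H)\le E^Q_{\theta_n}[D_\bth(H)\vee(-k)]\to D_\bth(H)\vee(-k)$ for every $k$. Hence $\liminf_nW_{\theta_n}(H)\ge W_\bth(H)$. The claim on $\pi$ follows by applying this also to $H=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:glue}]
By cash invariance we may subtract $\xi_1$ from $H$ and from all $\xi_n$. So let $\xi_1=0$, and fix $\delta>0$.

\emph{Step 1: Consistent hedges.} We construct $G^n\in\cG$ such that, with $g_n:=G^n_{\theta_n}$, the variables
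\[
M_n:=e^{-g_n}W_{\theta_n}(\xi_n)=e^{-g_n-\xi_n}W_{\theta_n}(0)
\]
are $P$-integrable. Start with $G^1:=G^0$. By assumption $W_{\theta_n}(\xi_{n+1})\le W_{\theta_n}(\xi_n)$. So, given $G^n$, Lemma~\ref{lem:paste} yields $G^{n+1}\in\cG$ with $G^{n+1}=G^n$ on $[0,\theta_n]$ and
\[
E_{\theta_n}[M_{n+1}]\le E_{\theta_n}\big[e^{-C-\xi_{n+1}-G^{n+1}_T}\big]\le e^{\delta2^{-n}}M_n.
\]
Thus $E_{\theta_n}[M_m]\le e^\delta M_n$ for $m\ge n$. Moreover, $(g_n)$ is a $Q$-martingale for the filtration $(\F_{\theta_n})$, and
\begin{equation}\label{eq:g}
g_n=-\log M_n-\xi_n+\log W_{\theta_n}(0).
\end{equation}

\emph{Step 2: The limit is admissible.} The last two terms in \eqref{eq:g} are uniformly $Q$-integrable, by assumption and by \eqref{eq:UI}. So is $\log^+M_n$, by (F2). Hence $(g_n^-)$ is uniformly $Q$-integrable, and $g_n$ converges almost surely to some $g\in L^1(Q)$. By Proposition~\ref{pro:prop}(5) and the assumption on $\limsup_n\xi_n$,
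\[
\liminf_nM_n\ge e^{-g-\pi_\bth(H)}W_\bth(0)=e^{-g}W_\bth(H)=:M.
\]
Fatou's lemma gives
\begin{equation}\label{eq:M}
E_{\theta_n}[M]\le e^\delta M_n\quad\text{for all }n.
\end{equation}
By \eqref{eq:D}, $\log^-M\in L^1(Q)$. So \eqref{eq:M} and (F3) imply
\[
-\log M_n\le\delta+E^Q_{\theta_n}[\log Z_\bth+\log^-M]-\log Z_{\theta_n}.
\]
The right-hand side is uniformly $Q$-integrable. By \eqref{eq:g}, so is $(g_n^+)$. Therefore $g_n\to g$ in $L^1(Q)$ for every $Q\in\cQ$. By (F1) there is $G\in\cG$ with $G_T=g$, and then $G_{\theta_n}=g_n$ and $G_\bth=g$.

\emph{Step 3: Conclusion.} By \eqref{eq:M}, $M$ is integrable. Lemma~\ref{lem:paste} gives $G'\in\cG$ with $G'_{\theta_1}=g_1$ and $E_\bth[e^{-C-H-G'_T}]\le e^\delta M$. Using \eqref{eq:M} with $n=1$, we get $W_{\theta_1}(H)\le e^{2\delta+g_1}M_1=e^{2\delta}W_{\theta_1}(0)$. Thus $\pi_{\theta_1}(H)\ge-2\delta$, and $\delta$ was arbitrary.
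\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stop}]
By \eqref{eq:D}, $\pi_\theta(L_\tau)\le E^Q_\theta[L_\tau]+E^Q_\theta[C+\log Z_T]-D_\theta(0)$. Since $L$ is of class~(D), its Snell envelope under $Q$ is finite, and hence so is $V(\theta)$. By locality, $V(\theta)=V(\theta')$ on $\{\theta=\theta'\}$. Pasting stopping times along a countable $\F_\theta$-partition, we find for every $\gamma>0$ some $\nu\in\T_\theta$ with
\begin{equation}\label{eq:select}
\pi_\theta(L_\nu)\ge L_\theta+\gamma\one_\Lambda\quad\text{and}\quad\nu=\theta\text{ on }\Lambda^c,\qquad\text{where }\Lambda:=\{V(\theta)>L_\theta+\gamma\}.
\end{equation}

\emph{Step 1: Part (i) for $\eps>0$.} Let $\tau_1:=\tau$. Obtain $\tau_{n+1}$ from $\tau_n$ by \eqref{eq:select} with $\gamma=\eps$, and call the corresponding set $\Lambda_n$. The sets $\Lambda_n$ decrease. For $H_n:=L_{\tau_n}-L_\tau$, time consistency gives
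\[
U(H_n)\le U(H_n+\eps\one_{\Lambda_n})\le U(H_{n+1})\le0.
\]
Since $U(H_1)=U(0)>-\infty$, the sequence $U(H_n)$ has a finite limit. By Proposition~\ref{pro:prop}(3), $P(\Lambda_n)\to0$. So almost surely $\tau_n$ is eventually constant, and its limit $\tau'$ satisfies $V(\tau')\le L_{\tau'}+\eps$. As $L_{\tau'}=\lim_nL_{\tau_n}$ is $\bigvee_n\F_{\tau_n}$-measurable, Proposition~\ref{pro:glue} applies with $\xi_n=L_{\tau_n}$ and $H=L_{\tau'}$. It gives $L_\tau\le\pi_\tau(L_{\tau'})$.

\emph{Step 2: Part (i) for $\eps=0$.} Let $\tau_1:=\tau$, obtain $\tau_{n+1}$ from $\tau_n$ by Step~1 with $\eps=1/n$, and let $\tau':=\lim_n\tau_n$. Since $L$ is $\pi$-l.u.s.c., Proposition~\ref{pro:glue} gives $L_{\tau_n}\le\pi_{\tau_n}(L_{\tau'})$ for every $n$. For $n=1$ this is the first claim, and it implies $U(L_{\tau'}-L_\tau)\ge U(0)$. For $\nu\in\T_{\tau'}$ we have
\[
\pi_{\tau_{n+1}}(L_\nu)\le V(\tau_{n+1})\le L_{\tau_{n+1}}+1/n\le\pi_{\tau_{n+1}}(L_{\tau'}+1/n).
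\]
By time consistency and $n\to\infty$, we get $U(L_\nu-L_\tau)\le U(L_{\tau'}-L_\tau)$. Now take $\nu$ and $\Lambda$ from \eqref{eq:select} with $\theta=\tau'$. Then $U(L_{\tau'}-L_\tau+\gamma\one_\Lambda)\le U(L_{\tau'}-L_\tau)$, so $P(\Lambda)=0$ by strict monotonicity. As $\gamma>0$ is arbitrary, $V(\tau')=L_{\tau'}$.

\emph{Step 3: Part (ii).} The set of all $\theta$ with $V(\theta)=L_\theta$ contains $T$ and is closed under pairwise minima. Let $\theta_n$ belong to it, $\theta_n\downarrow\theta$, and $\tau\in\T_\theta$. On $\{\tau>\theta\}$ we have $\pi_{\theta_n}(L_\tau)\le L_{\theta_n}$ for large $n$. So $\pi_\theta(L_\tau)\le L_\theta$, by Proposition~\ref{pro:prop}(4) and because $L$ is r.u.s.c. The set therefore has a smallest element $\hat\tau$. For any $\tau\in\T_0$, the time $\tau'$ from Step~2 satisfies $\tau'\ge\hat\tau$. Hence $U(L_\tau)\le U(L_{\tau'})\le U(L_{\hat\tau})$.
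\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $\tau\in\T_\theta$ and $\delta>0$. Choose $\nu\in\T_\eta$ with $\pi_\eta(K(\nu,\sigma))\ge V(\eta,\sigma)-\delta$. Let $\tau'$ equal $\nu$ on $\Gamma:=\Lambda\cap\{\tau\ge\eta\}\in\F_\eta$ and $\tau$ elsewhere. On $\Gamma^c$ we have $K(\tau,\sigma')=K(\tau',\sigma)$. On $\Gamma$ we have
\[
\pi_\eta(K(\tau,\sigma'))\le V(\eta,\sigma')\le\pi_\eta(K(\tau',\sigma))+c+\delta.
\]
By time consistency, $\pi_\theta(K(\tau,\sigma'))\le\pi_\theta(K(\tau',\sigma))+c+\delta\le V(\theta,\sigma)+c+\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
We turn the $\sigma_n$ into a decreasing sequence, in a way reminiscent of the construction in \cite{HZ}. The difficulty is to keep its limit away from $\theta$. For this we show that stopping shortly after $\theta$ is never needed as a punishment.

\emph{Step 1: Localization.} By locality it suffices to construct $\sigma$ on each member of a countable family of $\F_\theta$-sets that covers $\Omega$. On $\{F_\theta\le L_\theta+c\}$ take $\sigma=\theta$. The complement is covered by the sets
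\[
\Lambda:=\{L_\theta+c<a,\ a+\gamma<F_\theta\}\subset\{\theta<T\},\qquad a,\gamma\in\mathbb Q,\ \gamma>0.
\]
Fix one of them and put
\[
\eta:=\inf\{t\ge\theta\mid L_t+c>a\text{ or }F_t<a+\gamma\}\wedge T,\qquad\xi_n:=(F_\eta-a)^+\one_{\Lambda\cap\{\eta\le\theta_n\}}.
\]
By \eqref{eq:LF}, $\eta>\theta$ on $\Lambda$. So $\xi_n\downarrow0$, and $\pi_\theta(\xi_n)\downarrow0$ by Proposition~\ref{pro:prop}(4). The sets $\Lambda\cap\{\pi_\theta(\xi_m)<\gamma\}$, $m\in\mathbb N$, thus cover $\Lambda$. We pass to one of them and drop the first $m-1$ terms of all sequences, keeping the value of $c$. We may then assume that
\begin{equation}\label{eq:small}
\pi_\theta(\xi_1)<\gamma\quad\text{on }\Lambda.
\end{equation}

\emph{Step 2: Construction.} Starting with $s_1:=\sigma_1$, we define $s_n\in\T_{\theta_n}$ such that
\begin{equation}\label{eq:sn}
V(\theta_n,s_n)\le v(\theta_n)+\delta_1+\dots+\delta_n\le L_{\theta_n}+c.
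\end{equation}
Given $s_n$, consider the stopping times
\[
s:=\sigma_{n+1}\one_{\{\sigma_{n+1}<\theta_n\}}+s_n\one_{\{\sigma_{n+1}\ge\theta_n\}},\qquad r:=\eta\one_{\{\eta\le\theta_n\}}+s_n\one_{\{\eta>\theta_n\}}.
\]
On $\{\sigma_{n+1}\ge\theta_n\}$ we have $v(\theta_n)\le V(\theta_n,\sigma_{n+1})$. So \eqref{eq:sn} and Lemma~\ref{lem:compare}, applied at $\theta_n$, yield
\begin{equation}\label{eq:s}
V(\theta_{n+1},s)\le V(\theta_{n+1},\sigma_{n+1})+\delta_1+\dots+\delta_n\le v(\theta_{n+1})+\delta_1+\dots+\delta_{n+1}.
\end{equation}

Next we claim that $\pi_{\theta_n}(K(\tau,r))\le a+\xi_n$ on $\Lambda$ for every $\tau\in\T_\theta$. To see this, split $\Lambda$ into three $\F_{\theta_n}$-sets.
\begin{itemize}
\item If $\tau<\theta_n\wedge\eta$, then $K(\tau,r)=L_\tau\le a$.
\item If $\eta\le\theta_n\wedge\tau$, then $K(\tau,r)=F_\eta\le a+\xi_n$.
\item If $\theta_n<\eta$ and $\theta_n\le\tau$, then $\pi_{\theta_n}(K(\tau,r))\le V(\theta_n,s_n)\le L_{\theta_n}+c\le a$.
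\end{itemize}
This proves the claim. Let
\[
\Gamma_n:=\Lambda\cap\{\sigma_{n+1}<\theta_n\wedge\eta,\ \pi_{\sigma_{n+1}}(\xi_1)\le\gamma\}\in\F_{\sigma_{n+1}}.
\]
On $\Gamma_n$ we have $r>\sigma_{n+1}=s$. By the claim, time consistency and $\xi_n\le\xi_1$,
\[
V(\sigma_{n+1},r)\le a+\pi_{\sigma_{n+1}}(\xi_1)\le a+\gamma\le F_{\sigma_{n+1}}=V(\sigma_{n+1},s)\quad\text{on }\Gamma_n.
\]
Put $s_{n+1}:=r\one_{\Gamma_n}+s\one_{\Gamma_n^c}$. Lemma~\ref{lem:compare}, applied at $\sigma_{n+1}$, gives $V(\theta_{n+1},s_{n+1})\le V(\theta_{n+1},s)$. With \eqref{eq:s}, this proves \eqref{eq:sn} for $n+1$.

\emph{Step 3: The limit.} By construction, at each $\omega$ either $s_{n+1}=s_n$ or $s_{n+1}\le\theta_n\le s_n$. Hence $s_n$ decreases to some $\sigma\in\T_\theta$, and
\begin{equation}\label{eq:frozen}
\sigma=s_n\quad\text{on }\{\sigma>\theta_n\}.
\end{equation}
The times $\sigma_{n+1}\wedge\theta_n\in[\theta_{n+1},\theta_n]$ decrease to $\theta$, and $U(\xi_1)\ge U(0)>-\infty$. So, by Proposition~\ref{pro:prop}(4) and \eqref{eq:small}, on $\Lambda$ we have $\pi_{\sigma_{n+1}\wedge\theta_n}(\xi_1)<\gamma$ and $\theta_n<\eta$ for all large $n$. For these $n$, either $\sigma_{n+1}\ge\theta_n$ or $\Gamma_n$ occurs, and in both cases $s_{n+1}=s_n$. Thus $s_n$ is eventually equal to $\sigma$ on $\Lambda$. On $\Lambda\cap\{\sigma=\theta\}$ we would have $s_n=\theta_n=\theta$ for large $n$, and then $F_\theta\le L_\theta+c$ by \eqref{eq:sn}. This contradicts the definition of $\Lambda$. Therefore $\sigma>\theta$ on $\Lambda$.

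Finally, let $\tau\in\T_\theta$. On $\Lambda\cap\{\tau=\theta\}$ we have $K(\tau,\sigma)=L_\theta$. By \eqref{eq:frozen} and \eqref{eq:sn}, we have $\pi_{\theta_n}(K(\tau,\sigma))\le L_{\theta_n}+c$ on $\{\tau\wedge\sigma>\theta_n\}$. These sets increase, and their union contains $\Lambda\cap\{\tau>\theta\}$. There, Proposition~\ref{pro:prop}(4) gives
\[
\pi_\theta(K(\tau,\sigma))\le\liminf_n\pi_{\theta_n}(K(\tau,\sigma))\le\limsup_nL_{\theta_n}+c\le L_\theta+c.
\]
Hence $V(\theta,\sigma)\le L_\theta+c$ on $\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
Bounded claims have finite utility. If $H_n\to H$ boundedly, then $\liminf_nU(H_n)\ge U(H)$, by dominated convergence for each fixed $G$ with $E[e^{-C-G_T}]<\infty$.

Let $\kappa$ be a constant with $|L|\le\kappa/2$. In each of the two cases below, we choose $\theta\in\T_0$, $\eps>0$, an event $\Lambda$ with $P(\Lambda)>0$, and a set $O\subset\Omega\times[0,T]$. The set $O$ is a countable union of graphs of stopping times, and its sections avoid $\theta$ and accumulate at most at $\theta$. We define $L'$ on $O$ with $L-\kappa\le L'\le L$, put $L'_\theta:=L_\theta$, and put $L':=L-\kappa$ elsewhere. Then $\varphi:=L'-L$ is optional, takes values in $[-\kappa,0]$, and has upper semicontinuous paths. With $H:=L_\theta+\eps\one_\Lambda$, we show that $U(L'_\tau)<U(H)$ for all $\tau$, while $\sup_\tau U(L'_\tau)=U(H)$.

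\emph{Case 1: $L$ is not r.u.s.c.} Choose $\theta$ and $\eps$ such that $\Lambda:=\{\theta<T,\ \limsup_{t\downarrow\theta}L_t>L_\theta+\eps\}\in\F_\theta$ has positive probability. By the optional section theorem there are $\nu_n\in\T_\theta$ with $\{\nu_n<T\}\subset\Lambda$ and $P(\Lambda\cap\{\nu_n=T\})\le2^{-n}$, such that
\[
\theta<\nu_n<\theta+1/n\quad\text{and}\quad L_{\nu_n}\ge L_\theta+\eps\qquad\text{on }\{\nu_n<T\}.
\]
Let $O$ be the union of the graphs of the $\nu_n$ over $\{\nu_n<T\}$, and let $L'_t:=L_\theta+\eps(1-(t-\theta)/T)$ on $O$. For every $\tau$ we have $L'_\tau\le H$, with strict inequality on $\Lambda$. So $U(L'_\tau)<U(H)$. For $\tau_n:=\nu_n\one_\Lambda+\theta\one_{\Lambda^c}$ we have $L'_{\tau_n}\to H$, by the Borel--Cantelli lemma.

\emph{Case 2: $L$ is not $\pi$-l.u.s.c.} By Proposition~\ref{pro:prop}(5) there are $\theta_n\uparrow\theta$ and $\eps>0$ such that, with
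\[
\Lambda_n:=\{L_{\theta_n}\ge\pi_{\theta_n}(L_\theta)+\eps\}\subset\{\theta_n<\theta\},
\]
the event $\Lambda:=\limsup_n\Lambda_n$ has positive probability. Let $O$ be the union of the graphs of the $\theta_n$ over $\Lambda_n$, and let
\[
L'_{\theta_n}:=\pi_{\theta_n}\Big(L_\theta+\eps\one_\Lambda\Big(1-\frac{\theta-\theta_n}T\Big)\Big)\quad\text{on }\Lambda_n.
\]
By locality this is consistent where graphs overlap. For $\tau\in\T_0$ let $\Gamma:=\{\omega\mid(\omega,\tau(\omega))\in O\}$. Since $\tau<\theta$ on $\Gamma$, we have $\Gamma\in\F_{\tau\wedge\theta}$. Put
\[
H^\tau:=L_\theta+\eps\one_{\Lambda\cap\Gamma}\Big(1-\frac{\theta-\tau}T\Big).
\]
On $\Gamma$ we have $L'_\tau=\pi_{\tau\wedge\theta}(H^\tau)$. On $\Gamma^c$ we have $L'_\tau\le L_\theta=H^\tau$. By time consistency and strict monotonicity,
\[
U(L'_\tau)\le U(H^\tau)<U(H),
\]
and the first inequality is an equality if $\tau=\theta$ on $\Gamma^c$. This is the case for the stopping time $\tau_m$ that equals the first $\theta_n$ with $n\ge m$ for which $\Lambda_n$ occurs, and equals $\theta$ if there is none. Since $H^{\tau_m}\to H$ boundedly, the proof is complete.
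\end{proof}

\end{document}
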